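\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{attribution}{Attributions}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\aff}{aff}
\newcommand{\Flaskova}{Fla{\v{s}}kov{\'{a}}}
\newcommand{\Nesetril}{Ne{\v{s}}et{\v{r}}il}
\newcommand{\Rodl}{R{\"{o}}dl}

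\title[Products of $\cW$-ultrafilters]{Canonical colorings of affine configurations, progression-free ultrafilters, and products of $\cW$-ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ultrafilter is a $\cW$-ultrafilter if every function into $\om$ maps one of its members to a set without arbitrarily long arithmetic progressions.
\Flaskova\ asked in 2007 whether $\cW$-ultrafilters are closed under products.
It is shown that under the Continuum Hypothesis they are not, and that no bound on the length of the progressions repairs this.
There is an ultrafilter $\cV$ such that every function maps some member of $\cV$ to a set with no three-term progression, while $\cU\cdot\cV$ fails to be a $\cW$-ultrafilter for every nonprincipal $\cU$.
The construction rests on a canonical Ramsey theorem for finite sets of points in rational affine spaces, divided into sorts so that any three collinear points have three different sorts.

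A second counterexample to closure under products is a p-point.
In the positive direction, it is proved in ZFC that $\cU\cdot\cS$ is a $\cW$-ultrafilter whenever $\cU$ is one and $\cS$ is selective.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Many of the special ultrafilters studied in set theory and topology can be described by how small they make the images of functions.
Baumgartner gave this idea a general form in \cite{Baumgartner95}.
Given an ideal $\mathcal{I}$ on a set $X$, an ultrafilter $\cU$ on $\om$ is an {\em $\mathcal{I}$-ultrafilter} if for each $f:\om\to X$ there is an $A\in\cU$ with $f[A]\in\mathcal{I}$.
Selective ultrafilters, p-points and nowhere dense ultrafilters all arise in this way.

One of the first things to ask about such a class is whether it is closed under Fubini products.
The p-points are not, since no product of two nonprincipal ultrafilters is a p-point.
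For ideals on $\om$, the matter was taken up by \Flaskova\ in \cite{FlaskovaThesis}.
She proved that $\mathcal{I}$-ultrafilters are closed under products whenever $\mathcal{I}$ is a P-ideal.
She also showed that closure fails for the ideal generated by the thin sets, and for the ideal generated by the {\em (SC)-sets}, those whose gaps tend to infinity.
For these two ideals, no square $\cU\cdot\cU$ is an $\mathcal{I}$-ultrafilter.

The {\em van der Waerden ideal} $\cW$ consists of the subsets of $\om$ which do not contain arbitrarily long arithmetic progressions.
It is a tall $F_\sigma$ ideal and not a P-ideal; see \cite{Flaskova10}, where its relation to q-points and rapid ultrafilters is studied.
The results just mentioned do not apply to it, and \Flaskova\ posed the following as Problem 4.5 in \cite{Flaskova07}, adding that she expected a negative answer.
To our knowledge, it has remained open.

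\begin{question}[\Flaskova]\label{q.main}
Are $\cW$-ultrafilters closed under products?
\end{question}

A counterexample requires some hypothesis beyond ZFC.
Cancino-Manr\'{\i}quez constructed in \cite{Cancino22} a model in which every maximal ideal is Kat\v{e}tov above every $F_\sigma$ ideal, and that model has no $\cW$-ultrafilters at all.

In this paper we answer Question \ref{q.main} in the negative under the Continuum Hypothesis (CH).
Call an ultrafilter {\em progression-free} if every real-valued function maps one of its members to a set with no three-term arithmetic progression.
This is the strongest quantitative form of being a $\cW$-ultrafilter.
Our main result, Theorem \ref{thm.main}, produces a progression-free ultrafilter $\cV$ such that $\cU\cdot\cV$ is not a $\cW$-ultrafilter for any nonprincipal $\cU$, in particular for $\cU=\cV$.
Theorem \ref{thm.ppoint} shows that a $\cW$-ultrafilter with this behavior in products can also be a p-point.

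The finite combinatorics is developed in Section \ref{sec.canon}.
We work with finite sets of points in rational affine spaces, divided into sorts.
Long lines are allowed, but a line through two points of the same sort carries no third point.
Theorem \ref{thm.canon} shows that within this class, any function on one sort can be made constant or one-to-one.

Section \ref{sec.tame} is carried out in ZFC.
It isolates a class of p-points, called {\em tame}, which includes the selective ultrafilters.
By Theorem \ref{thm.positive}, multiplying on the right by a tame ultrafilter preserves both $\cW$-ultrafilters and progression-free ultrafilters.

In Section \ref{sec.uf}, Theorem \ref{thm.canon} is applied to build a tame ultrafilter $\cP_m$ on each sort $m$, in such a way that any choice of members from $K$ different $\cP_m$'s is crossed by a progression of length $K$.
In Section \ref{sec.main} we find a progression-free $\cV$ which is Rudin-Keisler above all of the $\cP_m$.
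A function on $\cU\cdot\cV$ can use its first argument to choose the sort, and this recovers progressions of every length.

\begin{attribution}
Restricted forms of van der Waerden's Theorem are due to Spencer \cite{Spencer75} and to \Nesetril\ and \Rodl\ \cite{NR76}, and a canonical restricted form to Pr\"omel and Rothschild \cite{PR87}.
These are the closest predecessors of the results in Section \ref{sec.canon}.
The proof of Theorem \ref{thm.canon} uses the partite construction of \Nesetril\ and \Rodl\ \cite{NR79}; see \cite{NR78} for constant or one-to-one colorings of hypergraphs, and \cite{FGR87} for amalgamation in vector spaces.
Lemma \ref{lem.caps} derives a canonical theorem from a density theorem, as Erd\H{o}s and Graham did for progressions in \cite{EG80}.
Building p-points on a disjoint union of finite Ramsey structures is a method of Baumgartner and Taylor \cite{BT78}, which Dobrinen, Mijares and Trujillo \cite{DMT17} extended to products of Fra\"{\i}ss\'e classes and combined with canonical theorems on the blocks.
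\end{attribution}


\section{Background on ultrafilters, notation,\\ and the Density Hales-Jewett Theorem}\label{sec.background}

All ultrafilters are nonprincipal and have countable base sets.
For ultrafilters $\cU$ on $X$ and $\cV$ on $Y$, the {\em product} $\cU\cdot\cV$ consists of the sets $M\sse X\times Y$ such that
$$\{x\in X:\{y\in Y:(x,y)\in M\}\in\cV\}\in\cU.$$
This operation is associative, and the first projection sends $\cU\cdot\cV$ to $\cU$.

We write $A\sse^*B$ when $A\setminus B$ is finite.
An ultrafilter is a {\em p-point} if for any countably many members $A_n$, it has a member $A$ with $A\sse^*A_n$ for all $n$.
It is {\em selective} if every function is constant or one-to-one on one of its members.
A selective ultrafilter on $\om$ is a p-point and contains a homogeneous set for every finite coloring of $[\om]^n$ (see \cite{Booth70}).

All vector spaces and affine spaces, including $\bR$, are taken over $\bQ$.
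The affine hull of $B$ is denoted $\aff B$.
A {\em progression of length $K$}, where $K\ge 3$, is a sequence $a,a+d,\dots,a+(K-1)d$ with $d\ne0$.
A set is {\em progression-free} if it contains no progression.
The following elementary observations are used throughout.

\begin{fact}\label{fact.basic}
\begin{enumerate}
\item On each line, an affine map is either constant or one-to-one.
\item For each finite subset $B$ of an affine space, some affine functional maps $B$ one-to-one into $\om$. Such a map sends progressions in $B$ to progressions.
\item The span of a countable set of vectors admits a one-to-one linear map into $\bR$.
\item Color a real $r\ne 0$ by its sign and the parity of $\lfloor\log_2|r|\rfloor$. Then neither $-r$ nor $2r$ has the color of $r$.
\end{enumerate}
\end{fact}

By (3), the defining property of a progression-free ultrafilter holds for functions into any vector space.
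The same is true of $\cW$-ultrafilters, although this takes an argument.

\begin{lem}\label{lem.vector}
Let $\cU$ be a $\cW$-ultrafilter, and let $G$ map its base set into a vector space.
Then there is a $Y\in\cU$ such that the progressions in $G[Y]$ have bounded length.
\end{lem}

\begin{proof}
Write the range $R$ of $G$ as a union of finite sets $\emptyset=F_0\sse F_1\sse\cdots$ such that every progression in $R$ of length at most $n$ with two terms in $F_n$ is contained in $F_{n+1}$.
Let $L_n=F_n\setminus F_{n-1}$, and let $\nu:R\to\om$ agree on each $L_n$ with a map as in Fact \ref{fact.basic} (2).
Take $Y\in\cU$ such that $\nu[G[Y]]\in\cW$ and such that all $n$ for which $G[Y]$ meets $L_n$ have the same parity.

Suppose that $G[Y]$ contains arbitrarily long progressions.
Given $K\ge3$, take one of length $2K$ in $G[Y]\setminus F_{2K}$, and let $n$ be least such that $F_n$ contains two of its terms.
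Then $n>2K$, so the progression lies in $F_{n+1}$.
It meets $L_n$, hence misses $L_{n+1}$, and it has at most one term in $F_{n-1}$.
Thus $K$ consecutive terms lie in $L_n$.
So $\nu[G[Y]]$ contains progressions of every length, a contradiction.
\end{proof}

For a finite set $Y$, a {\em combinatorial line} in $Y^N$ is obtained by fixing the entries outside a nonempty set of coordinates, and letting the remaining entries take a common value which ranges over $Y$.

\begin{thm}[Density Hales-Jewett Theorem, Furstenberg and Katznelson \cite{FK91}]\label{thm.DHJ}
For each finite nonempty $Y$ and each $\varepsilon>0$, there is an $N$ such that every subset of $Y^N$ of size at least $\varepsilon|Y|^N$ contains a combinatorial line.
\end{thm}


\section{Canonical colorings of caps and of sorted affine configurations}\label{sec.canon}

\begin{defn}\label{def.config}
Let $B$ be a finite nonempty subset of some $\bQ^d$.
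\begin{enumerate}
\item For $k\ge2$, $B$ is a {\em $k$-cap} if no line contains more than $k$ points of $B$.
\item $B$ is a {\em configuration} if each of its points has been assigned a {\em sort} in $\om$, in such a way that any three distinct collinear points have three distinct sorts. The set of points of sort $m$ is denoted $B_m$.
\end{enumerate}
A subset $D$ of $C$ is {\em closed} in $C$ if $C\cap\aff D=D$.
An {\em embedding} of $B$ into $C$ is a one-to-one affine map on $\aff B$ which sends $B$ onto a closed subset of $C$, and which preserves sorts if $B$ and $C$ are configurations.
The image of $B$ is called a {\em copy} of $B$.
\end{defn}

Compositions of embeddings are embeddings.
The configurations with a single sort are just the $2$-caps.
Points on a parabola give $2$-caps of every finite size.

The {\em join} of $B^1,\dots,B^r\sse\bQ^d$ is formed by placing $B^i\times\{1\}$ in the $i$-th summand of $(\bQ^d\times\bQ)^r$.
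The last coordinate of each summand takes only two values on the join, so by Fact \ref{fact.basic} (1), three distinct collinear points must come from the same $B^i$.
Hence a join of $k$-caps is a $k$-cap, and a join of configurations is a configuration.
Each $B^i$ embeds into the join.
Moreover, affine maps from the $B^i$ into a common vector space extend to a single affine map on the join.

The following is the main theorem of this section.

\begin{thm}\label{thm.canon}
For each configuration $B$ and each $m<\om$, there is a configuration $C$ with the following property.
For every function $g$ on $C_m$, there is a copy $B'$ of $B$ in $C$ such that $g$ is constant or one-to-one on $B'_m$.
\end{thm}

We begin with a construction which lets one point of a copy move while two others stay fixed.
Given a finite $B\sse\bQ^d$, fix a finite set $\Phi$ of affine functionals such that whenever $a,b,c\in B$ and $c\notin\aff\{a,b\}$, some $\varphi\in\Phi$ satisfies $\varphi(a)=\varphi(b)=0\ne\varphi(c)$.
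Here $a=b$ is allowed.
For a finite nonempty set $Z$ of vectors and $z=(z_\varphi)_{\varphi\in\Phi}\in Z^\Phi$, define
$$e_z(b)=\big(b,(\varphi(b)z_\varphi)_{\varphi\in\Phi}\big),\qquad B[Z]=\{e_z(b):b\in B,\ z\in Z^\Phi\}.$$
If $B$ has sorts, then $e_z(b)$ receives the sort of $b$.

\begin{lem}\label{lem.spread}
\begin{enumerate}
\item If $B$ and $Z$ are $k$-caps, then so is $B[Z]$. If $B$ is a configuration and $Z$ is a $2$-cap, then $B[Z]$ is a configuration. Each $e_z$ is an embedding.
\item Suppose $a,b,c\in B$ and $c\notin\aff\{a,b\}$. Then there is a $\varphi\in\Phi$ such that, once all entries of $z$ other than $z_\varphi$ are fixed, $e_z(a)$ and $e_z(b)$ are determined, and $z_\varphi\mapsto e_z(c)$ is a one-to-one affine map of $Z$ onto a closed subset of $B[Z]$.
\end{enumerate}
\end{lem}

\begin{proof}
A product of $k$-caps is a $k$-cap, since on any line one of the projections is one-to-one.
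The points of $B[Z]$ with first coordinate $b$ form the product $\{b\}\times\prod_{\varphi}\varphi(b)Z$, which is therefore a $k$-cap if $Z$ is.
A collinear subset of $B[Z]$ either lies in one such product or projects one-to-one onto a collinear subset of $B$.
This gives the first two assertions of (1).
The hull of $e_z[B]$ lies in the graph of an affine map, so it contains only one point over each $b\in B$; hence $e_z[B]$ is closed.

For (2), take $\varphi$ with $\varphi(a)=\varphi(b)=0\ne\varphi(c)$.
The image of $z_\varphi\mapsto e_z(c)$ consists of all points of $B[Z]$ which have the prescribed entries outside coordinate $\varphi$, so it is closed.
\end{proof}

In the arguments below, probabilities refer to a uniformly chosen $z\in Z^\Phi$.

\begin{lem}\label{lem.free}
For each $k$-cap or configuration $B$, there is a $C$ of the same kind with the following property.
If $H$ assigns to each $(x,y)\in C^2$ a set of at most three points, then there is a copy $B'$ of $B$ in $C$ such that $H(x,y)\cap B'\sse\aff\{x,y\}$ for all $x,y\in B'$.
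\end{lem}

\begin{proof}
Let $C=B[Z]$, where $Z$ is a $2$-cap with more than $3|B|^3$ points.
For $c\notin\aff\{a,b\}$, Lemma \ref{lem.spread} (2) shows that $e_z(c)\in H(e_z(a),e_z(b))$ has probability at most $3/|Z|$.
So for some $z$ none of these events occurs, and we let $B'=e_z[B]$.
\end{proof}

\begin{lem}\label{lem.caps}
For each $k$-cap $Y$ there is a $k$-cap $Y'$ such that every function on $Y'$ is constant or one-to-one on some copy of $Y$.
\end{lem}

\begin{proof}
Take $N$ from Theorem \ref{thm.DHJ} for $\varepsilon=|Y|^{-2}$.
Then $Z=Y^N$ is a $k$-cap, and each combinatorial line in $Z$ is a copy of $Y$.
Let $Y'=Y[Z]$, and suppose that $g$ is constant on no copy of $Y$ in $Y'$.
Then on any copy of $Z$ in $Y'$, each value of $g$ is taken at fewer than $\varepsilon|Z|$ points.
By Lemma \ref{lem.spread} (2), for distinct $a,c\in Y$ the event $g(e_z(a))=g(e_z(c))$ has probability less than $\varepsilon$.
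Hence $g$ is one-to-one on some $e_z[Y]$.
\end{proof}

To prove Theorem \ref{thm.canon}, it is not enough to apply Lemma \ref{lem.caps} to $B_m$ and attach a copy of $B$ to each copy of $B_m$.
Points of other sorts may lie in $\aff B_m$, and their images may form forbidden lines.
We therefore amalgamate only along fibers of an affine map, as these are closed.

\begin{proof}[Proof of Theorem \ref{thm.canon}]
Let $Y=B_m$, which we may assume is nonempty.
Let $Y'\sse\bQ^s$ be the $2$-cap given by Lemma \ref{lem.caps}, and let $e^1,\dots,e^r$ list the embeddings of $Y$ into $Y'$.
Identify $\aff B$ with $\aff Y\times W$ for a vector space $W$, so that $\aff Y$ corresponds to $\aff Y\times\{0\}$.
Let $E=\bQ^s\times W$, identify $Y'$ with $Y'\times\{0\}$, and extend each $e^i$ to $\aff B$ by $e^i(a,w)=(e^i(a),w)$.
Since $e^i[Y]$ is closed in $Y'$, a point $b\in B$ satisfies $e^i(b)\in Y'$ if and only if $b\in Y$.

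A {\em picture} is a configuration $P$ together with an affine map $\pi:\aff P\to E$ such that, for $x\in P$, we have $\pi(x)\in Y'$ if and only if $x$ has sort $m$.
The {\em fiber} over $d\in Y'$ is $P\cap\pi^{-1}(d)$.

\begin{clm}\label{clm.picture}
For each picture $(P,\pi)$ and each $d\in Y'$, there is a picture $(P',\pi')$ with the following property.
For every function $g$ on $P'_m$, there is an embedding $u$ of $P$ into $P'$ such that $\pi'\circ u=\pi$ and $g\circ u$ is constant or one-to-one on the fiber over $d$.
\end{clm}

\begin{proof}
Let $F$ be the fiber over $d$; we may assume it is nonempty.
It is a $2$-cap.
Take $F'$ from Lemma \ref{lem.caps}, give its points sort $m$, and let $u_1,\dots,u_n$ list the embeddings of $F$ into $F'$.
As above, write $\aff P=\aff F\times V$.
Since $\pi$ is constant on $\aff F$, we have $\pi(a,v)=d+\lambda(v)$ for a linear map $\lambda$.
In particular, every point of $P\setminus F$ has a nonzero $V$-coordinate.

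Extend $u_i$ to a map from $\aff P$ into $\aff F'\times V^n$ by
$$u_i(a,v)=(u_i(a),0,\dots,0,v,0,\dots,0),$$
with $v$ in the $i$-th copy of $V$.
Let $P'=F'\cup\bigcup_i u_i[P]$ and $\pi'(a,v_1,\dots,v_n)=d+\sum_i\lambda(v_i)$.
The points of $P'$ whose $i$-th $V$-coordinate is nonzero are exactly those of $u_i[P\setminus F]$.
So sorts can be transferred from $P$ along the maps $u_i$ without conflict.
Each $u_i[P]$ is closed in $P'$, because a point of $P'\cap\aff u_i[P]$ lies either in $u_i[P\setminus F]$ or in $F'\cap\aff u_i[F]=u_i[F]$.

Consider three distinct collinear points of $P'$.
They do not all lie in the $2$-cap $F'$, so one of them has a nonzero $i$-th $V$-coordinate for some $i$.
By Fact \ref{fact.basic} (1), at least two of them do.
These two lie in $u_i[P]$, and by closedness so does the third.
Hence the three sorts are distinct, and $P'$ is a configuration.
Since $\pi'\circ u_i=\pi$ and $\pi'[F']=\{d\}$, the pair $(P',\pi')$ is a picture.
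The required property holds by the choice of $F'$.
\end{proof}

Let $Z$ be a $2$-cap with more than $|Y|^2$ points, and let $P^0$ be the join of $r$ copies of $B[Z]$.
Make $P^0$ a picture by sending the point $e_z(b)$ of the $i$-th copy to $e^i(b)$.
Starting from $P^0$, apply Claim \ref{clm.picture} once for each $d\in Y'$, and let $C$ be the final configuration.

Let $g$ be a function on $C_m$.
Going back through the construction, we find an embedding of $P^0$ into $C$ along which $g$ is constant or one-to-one on every fiber of $P^0$.
We now regard $g$ as a function on $P^0_m$.
For $d\in Y'$, let $\bar g(d)$ be the value of $g$ on the fiber over $d$ if that fiber is nonempty and $g$ is constant on it.
Otherwise, let $\bar g(d)$ be a new symbol $\infty$.
Choose $i$ such that $\bar g$ is constant or one-to-one on $e^i[Y]$, and work in the $i$-th copy of $B[Z]$.

If $\bar g$ is constant on $e^i[Y]$ with a value other than $\infty$, then $g$ is constant on $e_z[Y]$ for any $z$.
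Otherwise, let $a,c\in Y$ be distinct.
Either $g$ has two different constant values on the fibers over $e^i(a)$ and $e^i(c)$, or $g$ is one-to-one on one of these fibers.
In both cases, by Lemma \ref{lem.spread} (2), the event $g(e_z(a))=g(e_z(c))$ has probability at most $1/|Z|$.
So $g$ is one-to-one on $e_z[Y]$ for some $z$.
Let $B'=e_z[B]$.
\end{proof}


\section{Tame p-points and products which remain $\cW$-ultrafilters}\label{sec.tame}

\begin{defn}\label{def.tame}
Let $h=(h_1,h_2,h_3)$ be a triple of real-valued functions on a set.
A {\em solution} is a triple $(x_1,x_2,x_3)$ with $h_1(x_1)+h_2(x_2)+h_3(x_3)=0$.
A set $D$ is {\em diagonal for $h$} if for each solution in $D^3$, there is an $x\in\{x_1,x_2,x_3\}$ such that $h_t(x)=h_t(x_t)$ for $t=1,2,3$.
An ultrafilter is {\em tame} if it is a p-point and contains a diagonal set for every triple of real-valued functions on its base set.
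\end{defn}

Subsets of diagonal sets are diagonal.

\begin{fact}\label{fact.diagonal}
Suppose that in every solution in $D^3$, each $x_t$ for which $h_t$ is not constant on $D$ equals one of the other two entries.
Then $D$ is diagonal for $h$.
\end{fact}

\begin{proof}
A triple has at most one repeated entry.
Let $x$ be this entry, or let $x=x_1$ if there is none.
\end{proof}

\begin{fact}\label{fact.selective}
Every selective ultrafilter is tame.
\end{fact}

\begin{proof}
Take a member $D$ on which each $h_t$ is constant or one-to-one, and on which being a solution depends only on the order and equality relations among $x_1,x_2,x_3$.
Suppose that in some solution in $D^3$, the entry $x_t$ differs from the other two.
As $D$ is infinite, there are two triples in $D^3$ with the same pattern which differ only in entry $t$.
Both are solutions, so $h_t$ is not one-to-one on $D$ and must be constant.
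Now apply Fact \ref{fact.diagonal}.
\end{proof}

\begin{thm}\label{thm.positive}
Let $\cP$ be a tame ultrafilter.
\begin{enumerate}
\item $\cP$ is progression-free.
\item If $\cU$ is progression-free, then so is $\cU\cdot\cP$.
\item If $\cU$ is a $\cW$-ultrafilter, then so is $\cU\cdot\cP$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that both base sets are $\om$.
The ultrapower $E=\bR^\om/\cP$ is a vector space containing $\bR$.
Let $[g]$ denote the class of $g:\om\to\bR$.

\begin{clm}\label{clm.three}
If $([g_1],[g_2],[g_3])$ is not a progression, then there is a $D\in\cP$ such that $(g_1(x_1),g_2(x_2),g_3(x_3))$ is not a progression for any $x_1,x_2,x_3\in D$.
\end{clm}

\begin{proof}
The set of $x$ for which $(g_1(x),g_2(x),g_3(x))$ is not a progression belongs to $\cP$.
Intersect it with a member of $\cP$ which is diagonal for $(g_1,-2g_2,g_3)$.
\end{proof}

The case $g_1=g_2=g_3$ gives (1).
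Now let $f:\om\times\om\to\bR$, and put $f_i=f(i,\cdot)$ and $G(i)=[f_i]$.
Suppose that $Y\in\cU$ and that $G[Y]$ contains no progression of length $K$.
We shall find an $M\in\cU\cdot\cP$ such that $f[M]$ contains no progression of length $K$.
By Fact \ref{fact.basic} (3) and Lemma \ref{lem.vector}, this proves both (2) and (3).

If $\{i:G(i)\in\bR\}\in\cU$, take $M=\{(i,x):i\in Y,\ f_i(x)=G(i)\}$.
Otherwise, shrink $Y$ so that each $G(i)$, $i\in Y$, has nonzero image in $E/\bR$.
Applying Fact \ref{fact.basic} (3) and (4) to these images, shrink $Y$ again so that
\begin{equation}\label{eq.notreal}
G(i)\notin\bR,\qquad G(i)+G(j)\notin\bR,\qquad 2G(i)-G(j)\notin\bR\qquad\text{for all }i,j\in Y.
\end{equation}

Let $\Gamma_n$ consist of the functions $f_i$ for $i\le n$, together with the constant functions with values $f_i(x)$ for $i,x\le n$.
Choose $D_n\in\cP$ which witnesses Claim \ref{clm.three} for all triples from $\Gamma_n$ to which it applies.
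Take $D\in\cP$ with $D\sse^*D_n$ for all $n$, and take $0=n_0<n_1<\cdots$ with $D\setminus n_{j+1}\sse D_{n_j}$.
Shrinking $D$, we may assume that all $j$ for which $D$ meets $[n_j,n_{j+1})$ have the same parity.
Let
$$M=\{(i,x)\in Y\times D:\ i\le n_{j-1}\text{ and }n_j\le x<n_{j+1}\text{ for some }j\ge1\}.$$
Then $M\in\cU\cdot\cP$.

Suppose that $(i_t,x_t)\in M$ and that the numbers $a_t=f(i_t,x_t)$, $t=1,2,3$, form a progression.
Let $[n_j,n_{j+1})$ be the interval containing the largest $x_t$, and let $I$ be the set of $t$ for which $x_t$ lies in this interval.
For $t\in I$, we have $f_{i_t}\in\Gamma_{n_{j-1}}$ and $x_t\in D_{n_{j-1}}$.
For $t\notin I$, parity gives $i_t,x_t\le n_{j-1}$, so the constant $a_t$ belongs to $\Gamma_{n_{j-1}}$.
By the choice of $D_{n_{j-1}}$, replacing $a_t$ by $G(i_t)$ for each $t\in I$ yields a progression in $E$.
If $I$ has one or two elements, this contradicts (\ref{eq.notreal}).
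Therefore $(G(i_1),G(i_2),G(i_3))$ is a progression.

Given a progression of length $K$ in $f[M]$, choose a preimage in $M$ for each term and apply the last paragraph to consecutive triples.
This produces a progression of length $K$ in $G[Y]$, which is impossible.
\end{proof}


\section{Ultrafilters associated with sorted configurations\\ and their partition properties}\label{sec.uf}

Let $\langle C^n:n<\om\rangle$ list all configurations.
Let $X$ be their disjoint union, and let $X_m$ be the set of points of $X$ of sort $m$.
The $C^n$ are the {\em blocks} of $X$.
Fix a function $\nu:X\to\om$ which agrees on each block with a map as in Fact \ref{fact.basic} (2).
The next theorem will be proved at the end of this section.

\begin{thm}[CH]\label{thm.sorts}
There are tame ultrafilters $\cP_m$ on $X_m$, $m<\om$, with the following property.
Whenever $K\ge3$, $m_0<\dots<m_{K-1}$, and $Y_i\in\cP_{m_i}$ for each $i<K$, the set $\nu[Y_0\cup\dots\cup Y_{K-1}]$ contains a progression of length $K$.
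\end{thm}

\begin{lem}\label{lem.finitediag}
For each configuration $B$ and all $m,l<\om$, there is a configuration $C$ such that, given any $l$ triples of real-valued functions on $C_m$, there is a copy $B'$ of $B$ in $C$ with $B'_m$ diagonal for each of them.
\end{lem}

\begin{proof}
By iteration, it suffices to treat one triple $h$.
Let $B^*$ be given by Lemma \ref{lem.free} for $B$.
Three applications of Theorem \ref{thm.canon} yield a $C$ which, for any $h$, contains a copy of $B^*$ on whose points of sort $m$ each $h_t$ is constant or one-to-one.
Work inside this copy.
For $x,y$ of sort $m$, let $H(x,y)$ consist of the points $w$ of sort $m$ such that, for some $t$ with $h_t$ one-to-one, inserting $w$ in position $t$ into the pair $(x,y)$ gives a solution.
For other pairs, let $H(x,y)=\emptyset$.
Then $|H(x,y)|\le3$, so Lemma \ref{lem.free} provides a copy $B'$ of $B$.
Since $B'_m\cap\aff\{x,y\}=\{x,y\}$ for $x,y\in B'_m$, Fact \ref{fact.diagonal} applies to $B'_m$.
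\end{proof}

Call $A\sse X$ {\em large} if every configuration has a copy, in some block, which is contained in $A$.
A large set meets each $X_m$ in an infinite set.

\begin{lem}\label{lem.large}
Let $A$ be large and let $m<\om$.
\begin{enumerate}
\item Removing finitely many points from $A$ leaves a large set. Every countable $\sse^*$-decreasing sequence of large sets has a large $\sse^*$-lower bound.
\item For each $Y\sse X_m$, one of $A\setminus Y$ and $A\setminus(X_m\setminus Y)$ is large.
\item For each $g:X_m\to\bR$, there is a large $A'\sse A$ such that $g$ is constant or finite-to-one on $A'\cap X_m$.
\item For each triple $h$ of real-valued functions on $X_m$, there is a large $A'\sse A$ such that $A'\cap X_m$ is diagonal for $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By taking joins, we see that $A$ contains any finite number of disjoint copies of a given configuration.
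This gives the first assertion.
For the second, list the sets as $A_0,A_1,\dots$, choose a copy of $C^n$ inside $A_0\cap\dots\cap A_n$ for each $n$, and take the union.

(2) Otherwise, each of the two sets omits some configuration.
Let $B$ be a configuration into which both of these embed and which has at least three points of sort $m$.
Then $A$ contains a copy of the $C$ from Theorem \ref{thm.canon}.
The characteristic function of $Y$ is constant on $B'_m$ for some copy $B'\sse A$ of $B$, a contradiction.

(3) Suppose that no large subset of $A$ makes $g$ constant, and let $r_0,r_1,\dots$ list the values of $g$.
By (2) and induction, each $A\setminus g^{-1}\{r_0,\dots,r_n\}$ is large.
Now use (1).

(4) For nonempty $I\sse\{1,2,3\}$, let $h_I=\sum_{t\in I}h_t$.
By (3), we may assume that each $h_I$ is constant or finite-to-one on $A\cap X_m$; these words refer to $A\cap X_m$ for the rest of the proof.
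Let $N$ be the set of $t$ for which $h_t$ is finite-to-one.
Removing finitely many points, we may also assume:
\begin{itemize}
\item[$(*)$] If $j\in N$ and $h_{\{1,2,3\}\setminus\{j\}}$ is constant with value $r$, then $h_j$ omits $-r$ on $A\cap X_m$.
\end{itemize}
Let $s\sse A\cap X_m$ be finite and diagonal for $h$, and let $B$ be a configuration.
We find a copy $B'\sse A$ of $B$ such that $s\cup B'_m$ is diagonal for $h$.
Doing this for $C^0,C^1,\dots$ in turn, starting from $s=\emptyset$, produces $A'$.

Let $R$ be the finite set of sums $\sum_{t\in J}h_t(y_t)$, where $J\sse\{1,2,3\}$ and $y_t\in s$.
Discard the finitely many points of $A\cap X_m$ at which some finite-to-one $h_I$ takes a value in $-R$.
By Lemma \ref{lem.finitediag}, what remains of $A$ contains a copy $B'$ of $B$ such that $B'_m$ is diagonal for $h$, and also for each triple obtained from $h$ by replacing one entry with a constant from $R$.

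Let $(x_1,x_2,x_3)$ be a solution from $s\cup B'_m$.
We may assume $N\ne\emptyset$.
An entry $x_t$ with $t\notin N$ may be replaced by any other entry without changing $h_t(x_t)$.
So if the $x_t$, $t\in N$, all lie in $s$ or all lie in $B'_m$, then the required $x$ exists.

We show that no other case occurs.
Otherwise, choose $j\in N$ with $x_j\in s$, and replace $x_t$ by $x_j$ for each $t\notin N$.
Then $I=\{t:x_t\notin s\}$ is a nonempty subset of $N\setminus\{j\}$.
If $I=\{t\}$, then $h_t(x_t)\in-R$, although such points were discarded.
If $|I|=2$, apply diagonality of $B'_m$ to the triple in which $h_j$ is replaced by the constant $h_j(x_j)$.
This gives an $x\in B'_m$ with $h_I(x)=-h_j(x_j)$.
If $h_I$ is finite-to-one, then $x$ was discarded; if $h_I$ is constant, then $(*)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sorts}]
By CH and Lemma \ref{lem.large}, there is a $\sse^*$-decreasing sequence $\langle A_\alpha:\alpha<\om_1\rangle$ of large sets such that the following hold for every $m$.
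For each $Y\sse X_m$, some $A_\alpha\cap X_m$ is contained in or disjoint from $Y$.
For each triple $h$ on $X_m$, some $A_\alpha\cap X_m$ is diagonal for $h$.
Then
$$\cP_m=\{Y\sse X_m:A_\alpha\cap X_m\sse^*Y\text{ for some }\alpha<\om_1\}$$
is a tame ultrafilter.

Given $m_i$ and $Y_i$ as in the theorem, remove finitely many points from a suitable $A_\alpha$ to obtain a large $A$ with $A\cap X_{m_i}\sse Y_i$ for all $i<K$.
The set $\{0,1,\dots,K-1\}\sse\bQ$, in which $i$ has sort $m_i$, is a configuration.
A copy of it in $A$ is a progression contained in $Y_0\cup\dots\cup Y_{K-1}$, and $\nu$ sends it to a progression.
\end{proof}


\section{Products which are not $\cW$-ultrafilters}\label{sec.main}

We now answer Question \ref{q.main}.

\begin{thm}[CH]\label{thm.main}
There is a progression-free ultrafilter $\cV$ such that $\cU\cdot\cV$ is not a $\cW$-ultrafilter for any nonprincipal ultrafilter $\cU$ on $\om$.
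\end{thm}

\begin{thm}[CH]\label{thm.ppoint}
There is a p-point $\cV'$ which is a $\cW$-ultrafilter, such that $\cU\cdot\cV'$ is not a $\cW$-ultrafilter for any nonprincipal ultrafilter $\cU$ on $\om$.
\end{thm}

Since closure under products holds vacuously in the model of \cite{Cancino22}, either theorem gives the following.

\begin{cor}
The statement that $\cW$-ultrafilters are closed under products is independent of ZFC.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take the ultrafilters $\cP_m$ from Theorem \ref{thm.sorts}.
For $n\ge1$, let
$$T_n=X_0\times\dots\times X_{n-1}\quad\text{and}\quad\cQ_n=\cP_0\cdots\cP_{n-1}.$$
Each $\cQ_n$ is progression-free, by Theorem \ref{thm.positive}.
The base set of $\cV$ will be $T=\bigcup_{n\ge1}T_n$.
For $A\sse T$ and $Y\sse T_n$, let
$$A\re n=\{u\re n:u\in A,\ |u|\ge n\}\quad\text{and}\quad[Y]=\{u\in T:|u|\ge n,\ u\re n\in Y\}.$$
Call $A$ {\em positive} if $A\re n\in\cQ_n$ for all $n\ge1$.
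As $\cQ_{n+1}$ projects to $\cQ_n$, it is enough that this hold for infinitely many $n$.

\begin{clm}\label{clm.bound}
Let $A_1\supseteq A_2\supseteq\cdots$ be positive and let $f:T\to\bR$.
Then there is a $Z\sse T$ such that $f[Z]$ is progression-free and each $Z\cap A_k$ is positive.
\end{clm}

\begin{proof}
Since the $A_k$ decrease, the last requirement follows once $(Z\cap A_k)\re k\in\cQ_k$ for all sufficiently large $k$.
Let $E_n$ be the set of $t\in T_n$ such that $f$ takes infinitely many values on the members of $A_n$ which extend $t$.

Suppose first that $E_n\in\cQ_n$ for every $n$.
A finite progression-free set of reals remains so after adding any one real, with finitely many exceptions.
Running through the countable set $\bigcup_nE_n$, we may therefore choose for each of its members $t$ an extension $u_t\in A_{|t|}$ so that the set of all the values $f(u_t)$ is progression-free.
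Let $Z$ be the set of all the $u_t$.
Then $(Z\cap A_k)\re k\supseteq E_k$ for every $k$.

Now suppose that $F=T_n\setminus E_n$ belongs to $\cQ_n$ for some $n$.
For $t\in F$, $k>n$ and $r\in\bR$, let
$$N_k(t,r)=\{w\in X_n\times\dots\times X_{k-1}:\text{some }u\in A_k\text{ extends }t^\frown w\text{ and has }f(u)=r\}.$$
Let $R_k(t)$ be the set of $r$ for which $N_k(t,r)\in\cP_n\cdots\cP_{k-1}$.
Because $t\in F$, only finitely many of the sets $N_k(t,r)$, $r\in\bR$, are nonempty.
So $R_k(t)$ is finite.
Also $R_{k+1}(t)\sse R_k(t)$, since $N_{k+1}(t,r)$ projects into $N_k(t,r)$.
Hence we can choose a real $\rho(t)$ which belongs to every nonempty $R_k(t)$.
Take $Y\in\cQ_n$ such that $Y\sse F$ and $\rho[Y]$ is progression-free, and let
$$Z=\{u\in[Y]:f(u)=\rho(u\re n)\}.$$
Then $f[Z]\sse\rho[Y]$.

Fix $k>n$.
Since $A_k\re k$ belongs to $\cQ_k=\cQ_n\cdot(\cP_n\cdots\cP_{k-1})$, for $\cQ_n$-almost every $t\in Y$ the finite union $\bigcup_rN_k(t,r)$ belongs to $\cP_n\cdots\cP_{k-1}$.
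For each such $t$, the set $R_k(t)$ is nonempty, and so contains $\rho(t)$.
Therefore $(Z\cap A_k)\re k\in\cQ_k$.
\end{proof}

Using CH, list the real-valued functions on $T$ in order type $\om_1$.
Starting from $\{T\}$ and applying Claim \ref{clm.bound} to the countable filter base constructed at each stage, we obtain a filter of positive sets which contains, for each $f$, a set with progression-free image.
The sets $[Y]$, for $n\ge1$ and $Y\in\cQ_n$, are closed under finite intersections, and each of them meets every positive set.
Let $\cV$ be an ultrafilter containing these sets and extending our filter.
Then $\cV$ is nonprincipal and progression-free.
For $Y\in\cP_m$, the set $\{u:|u|>m,\ u(m)\in Y\}$ belongs to $\cV$.
It follows that
\begin{equation}\label{eq.coord}
\{u(m):u\in A,\ |u|>m\}\in\cP_m\quad\text{for all }A\in\cV\text{ and }m<\om.
\end{equation}

Define $\theta:\om\times T\to\om$ by $\theta(m,u)=\nu(u(m))$ if $|u|>m$, and $\theta(m,u)=0$ otherwise.
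Let $\cU$ be nonprincipal and let $M\in\cU\cdot\cV$.
For infinitely many $m$, the section $\{u:(m,u)\in M\}$ belongs to $\cV$.
For each such $m$, (\ref{eq.coord}) gives a $Y_m\in\cP_m$ with $\nu[Y_m]\sse\theta[M]$.
By Theorem \ref{thm.sorts}, $\theta[M]$ contains progressions of every length.
Thus $\cU\cdot\cV$ is not a $\cW$-ultrafilter.
\end{proof}

The ultrafilter $\cV$ is not a p-point, as it projects to $\cP_0\cdot\cP_1$.
To obtain a p-point, we use finite trees of caps, with longer lines allowed at each successive level.

\begin{proof}[Proof of Theorem \ref{thm.ppoint}]
Using joins, fix for each $j<\om$ a sequence $\langle D^n_j:n<\om\rangle$ of $(j+2)$-caps such that every $(j+2)$-cap embeds into all but finitely many of them.
The {\em nodes of height $l$} are the sequences $(n,x_0,\dots,x_{l-1})$ with $l\le n$ and $x_j\in D^n_j$.
Let $S$ be the set of nodes with $l=n$.

A {\em shape} is a finite sequence $\sigma=(Y_0,\dots,Y_{l-1})$, where each $Y_j$ is a $(j+2)$-cap.
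A {\em $\sigma$-tree} is built as follows.
Choose a root $(n)$ with $n\ge l$.
For each chosen node of height $j<l$, choose a copy of $Y_j$ in $D^n_j$ to supply its immediate successors.
Finally, for each chosen node of height $l$, called a {\em top node}, choose one member of $S$ extending it.
We identify the tree with this finite subset of $S$.
A set $A\sse S$ is {\em rich} if it contains a tree of every shape.

Order the shapes by coordinatewise embeddability, allowing the larger shape to be longer.
This order is countable and directed, and a tree contains trees of all smaller shapes.
It follows that $S$ is rich, that richness survives the removal of a finite set, and that every countable $\sse^*$-decreasing sequence of rich sets has a rich $\sse^*$-lower bound.

Applying Lemma \ref{lem.caps} to a cap with more than $r$ points shows that $k$-caps have the Ramsey property for colorings of points with $r$ colors.
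Using this level by level from the top down, we find for each $\sigma$ and $r$ a shape $\sigma'$ such that every $r$-colored $\sigma'$-tree contains a monochromatic $\sigma$-tree.
By directedness, in any finite partition of a rich set, one piece is rich.

\begin{clm}\label{clm.rich}
For each rich $A$ and each $f:S\to\om$, there is a rich $A'\sse A$ with $f[A']\in\cW$.
\end{clm}

\begin{proof}
Call a node {\em $r$-varied} if $f$ takes at least $r$ values on the members of $A$ extending it.
Suppose that for all $\sigma$ and $r$, there is a $\sigma$-tree in $A$ whose top nodes are all $r$-varied.
Run through the shapes, choosing the extensions of the top nodes one at a time so that the set of values used stays progression-free.
This is possible because the number of top nodes depends only on $\sigma$, so a sufficient $r$ can be fixed in advance.
The union of the resulting trees serves as $A'$.

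Otherwise, take $\sigma$ and $r$ for which there is no such tree, and let $l$ be the length of $\sigma$.
The members of $A$ extending an $r$-varied node of height $l$ do not form a rich set.
Discard them, along with the finitely many members of height less than $l$.
Partition the rest according to the rank of $f(x)$ among the values taken over the same node of height $l$.
This gives a rich subset of $A$ on which $f$ depends only on the node of height $l$.
Let $l$ now be least such that a rich subset of this kind exists, and replace $A$ by that subset.

If $l=0$, then $f$ is constant on each tree in $A$.
Choose trees in $A$ along an increasing cofinal sequence of shapes.
On an infinite subsequence, the set of values is progression-free, and the union of these trees serves as $A'$.

Assume $l\ge1$, and consider only shapes of length at least $l$.
In a tree, call the set of immediate successors of a node of height $l-1$ a {\em fan}.
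Fans are $(l+1)$-caps, and $f$ induces a function on each fan of a tree in $A$.
By Lemma \ref{lem.caps} and the Ramsey property at the lower levels, $A$ contains a tree of any given shape in which $f$ is either constant on all fans or one-to-one on all fans.
If the first kind existed for every shape, then a union of such trees with distinct roots would contradict the minimality of $l$.
By directedness, the second kind exists for every shape.

Let $R\sse\om$ be finite with no progression of length $l+2$, and let $\sigma=(Y_0,Y_1,\dots)$ be a shape.
We find a $\sigma$-tree $t\sse A$ such that $R\cup f[t]$ has no progression of length $l+2$; repeating this for all shapes then produces $A'$.
Start with a tree of the second kind whose shape is $\sigma$, except that $Y_{l-1}$ is replaced by a cap sufficient for the steps below.
We thin its fans one at a time to copies of $Y_{l-1}$.
At each step, let $R'$ consist of $R$ and the values on the fans already thinned.
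The size of $R'$ is bounded in terms of $|R|$ and $\sigma$, so the cap can be chosen in advance.

Call a point $x$ of the current fan {\em bad} if $f(x)$ lies in $R'$ or forms a progression, in some order, with two members of $R'$.
As $f$ is one-to-one on the fan, the number of bad points is bounded in terms of $|R'|$.
Give them one color.
Color each other $x$ by the sequence of colors of $f(x)-c$, $c\in R'$, from Fact \ref{fact.basic} (4).
Pass to a monochromatic copy of a cap which is too big to consist of bad points, and into which the cap given by Lemma \ref{lem.free} for $Y_{l-1}$ embeds.
The values on this copy are disjoint from $R'$.
By Fact \ref{fact.basic} (4) and the absence of bad points, every three-term progression in the union of these two sets lies in one of them, and hence so does every longer one.

Finally, apply Lemma \ref{lem.free} with $H(x,y)=\{w:f(w)=2f(y)-f(x)\}$.
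On the resulting copy of $Y_{l-1}$, any progression of values comes from collinear points, so its length is at most $l+1$.
This completes the step.
\end{proof}

By CH and Claim \ref{clm.rich}, there is a $\sse^*$-decreasing $\om_1$-sequence of rich sets which, with the cofinite sets, generates a $\cW$-ultrafilter $\cV'$.
This ultrafilter is a p-point, and all of its members are rich.

Choose maps $\nu^n_j:D^n_j\to\om$ as in Fact \ref{fact.basic} (2).
For $x=(n,x_0,\dots,x_{n-1})\in S$, let $\theta(j,x)=\nu^n_j(x_j)$ if $j<n$, and let $\theta(j,x)=0$ otherwise.
For $j\ge1$, the set $\{0,\dots,j+1\}$ is both a $(j+2)$-cap and a progression.
So the image of any rich set under $\theta(j,\cdot)$ contains a progression of length $j+2$.
Each $M\in\cU\cdot\cV'$ has infinitely many rich sections, and therefore $\theta[M]\notin\cW$.
\end{proof}

We close with two consequences of Theorem \ref{thm.positive} and two questions which the constructions above do not decide.

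\begin{example}[Powers of a selective ultrafilter]
\Flaskova\ remarked in \cite{Flaskova07} that a positive answer to Question \ref{q.main} would consistently give $\cW$-ultrafilters which are neither p-points nor (SC)-ultrafilters.
Such ultrafilters exist in spite of the negative answer.
If $\cS$ is selective, then all finite powers of $\cS$ are progression-free, by Fact \ref{fact.selective} and Theorem \ref{thm.positive}.
The square $\cS\cdot\cS$ is not a p-point, and by \cite{FlaskovaThesis} it is not an (SC)-ultrafilter.
\end{example}

\begin{example}[The order of the factors]
Assume CH, let $\cS$ be selective, and let $\cV$ be as in Theorem \ref{thm.main}.
Then $\cS$, $\cV$ and $\cV\cdot\cS$ are all progression-free, whereas $\cS\cdot\cV$ is not even a $\cW$-ultrafilter.
\end{example}

\begin{question}
Can the square of a progression-free p-point fail to be a $\cW$-ultrafilter?
\end{question}

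\begin{question}
Is it consistent that $\cW$-ultrafilters exist and are closed under products?
\end{question}


\end{document}
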